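\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cY}{{\mathcal Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
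\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Standard Brauer-Severi surface bundles]{A short construction of standard Brauer-Severi surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec.intro}

The birational study of a fibration usually begins with the choice of a model whose degenerate fibers are under control. For conic bundles, such models were constructed by Sarkisov \cite{sarkisov}. For forms of $\PP^2$ they go back to Artin \cite{artin} and Maeda \cite{maeda}. Kresch and Tschinkel \cite{KT} treated a base of arbitrary dimension over a perfect field, keeping the smooth fibers intact. This paper gives a short proof of their theorem.

Throughout, $k$ is a perfect field of characteristic $\ne 3$, and varieties are geometrically integral.

\begin{defi}[{\cite[Def.\ 1.1]{KT}}]
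\label{def.standard}
Let $\pi\colon X\to S$ be a morphism of smooth projective varieties with generic fiber a nontrivial form of $\PP^2$. It is a \emph{standard Brauer-Severi surface bundle} if it is smooth outside a simple normal crossing divisor $D\subset S$ with $D^{\mathrm{sing}}$ smooth, and:
\begin{itemize}
\item each geometric fiber over $D\smallsetminus D^{\mathrm{sing}}$ consists of three copies of $\F_1$ crossing transversally, the intersection of any two being a fiber in one and the $(-1)$-curve in the other;
\item the fibers over the generic points of $D$ are irreducible;
\item each geometric fiber over $D^{\mathrm{sing}}$, with its reduced structure, is the cone over a twisted cubic.
\end{itemize}
\end{defi}

\begin{theo}[{\cite[Thm.\ 1.2]{KT}}]
\label{thm.main}
Let $S$ be a smooth projective variety of dimension $n$ over $k$. Assume
\begin{itemize}
\item[(E)] embedded resolution for reduced divisors in $S$;
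\item[(F)] desingularization, functorial for \'etale morphisms, of reduced $k$-schemes of finite type and pure dimension $n$.
\end{itemize}
Let $\pi\colon X\to S$ be a morphism of projective varieties with generic fiber a nontrivial form of $\PP^2$, and let $U\subset S$ be the largest open set over which $\pi$ is smooth. Then there is a commutative diagram
\[
\xymatrix{
\widetilde{X} \ar[d]_{\tilde{\pi}} \ar@{-->}[r]^{\varrho_X}& X\ar[d]^{\pi}\\
\widetilde{S} \ar[r]^{\varrho_S} & S
}
\]
in which $\tilde\pi$ is a standard Brauer-Severi surface bundle, and the birational morphism $\varrho_S$ and the birational map $\varrho_X$ are isomorphisms over $U$.
\end{theo}

The proof in \cite{KT} first produces a smooth $\PP^2$-fibration over a root stack, with the help of Bergh's destackification theorem \cite{bergh}. Along the smooth part of the discriminant, this fibration is converted into $\widetilde X$ by three blow-ups, two contractions, and a descent. This requires a relative contraction theorem and an analysis of the intermediate singularities. The crossings are filled in with an explicit family cut out by $27$ quadrics in $\PP^9$.

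We keep the root stack, but perform no birational geometry on the total space. We push an Azumaya algebra forward from the root stack, and take for $\widetilde X$ the main component of the scheme of left ideals of the resulting order. Its geometry is read off from cyclic modules of dimension $3$. Along one branch of the discriminant the local model is a free torus quotient of an open subset of $\A^6$. At a crossing it is covered by three copies of $\A^4$. Destackification is not used. In characteristic $0$ it suffices to principalize one ideal on the base. Under (F) alone, we use in addition that an action of $\mu_3$ becomes an action by reflections once its fixed locus has been blown up twice (Appendix \ref{app}).

Several ideas are borrowed. From \cite[\S 9]{KT} come the flattening of a twisted sheaf on a root stack and the plan of normalizing the stabilizer actions by blow-ups and elementary transformations. The removal of ramification by root stacks is due to Lieblich \cite{lieblich}. De Deyn \cite{dedeyn} has recently combined root stacks and flattening to resolve arbitrary orders in characteristic $0$. The use of left ideals is Artin's, and the local models of Section \ref{sec.local} are those of \cite{artin} and \cite{maeda}; we give short direct proofs of their properties. For the description by cyclic modules and quivers, see \cite{vdb}, \cite{lebruyn}, \cite{BSV}. Our three charts imitate the monomial charts of the Hilbert scheme of points in the plane \cite{haiman}, and \eqref{eqn.table}--\eqref{eqn.h} are a skew version of the formulas for triple covers in \cite{miranda}.

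No result of \cite{KT} is used. We do not revisit the reverse construction or the application to stable rationality given there.

\section{Preliminaries}
\label{sec.prelim}

We fix $\pi\colon X\to S$ and $U$ as in Theorem \ref{thm.main}, put $K:=k(S)$, and choose a primitive cube root of unity $\zeta\in\bar k$.

\subsection{Resolution}
\label{ss.resolution}
The hypotheses have their usual meaning. By (E), for a reduced divisor $\Delta\subset S$ there is a projective birational morphism from a smooth variety, an isomorphism outside $\Delta$, under which the reduced preimage of $\Delta$ is a simple normal crossing (snc) divisor. In (F), the desingularization is a sequence of blow-ups whose centers lie over the singular locus and are compatible with \'etale base change.

A \emph{pair} $(T,D)$ will mean a smooth projective variety $T$ with a morphism to $S$ that is an isomorphism over $U$, together with an snc divisor $D$ disjoint from $U$. We denote the irreducible components of $D$ by $D_1,\dots,D_r$, and put
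\[ D_I:=\bigcap_{i\in I}D_i,\qquad I(z):=\{i\mid z\in D_i\}\quad\text{for } z\in T(\bar k). \]
Hypothesis (F) enters only through the following statement.

\begin{prop}
\label{prop.mod3}
Let $(T,D)$ be a pair and $J\subset\cO_T$ an ideal that is trivial on $U$. There are a pair $(T',D')$ and an $S$-morphism $\varphi\colon T'\to T$ such that $J\cO_{T'}$ is invertible and, outside $D'$, all multiplicities of the divisors $\varphi^*D_i$ are divisible by $3$.
\end{prop}

In characteristic $0$ one takes a log resolution of $J$ and $D$, with $D'$ the reduced preimage of $D$. A proof from (F), valid in general, is given in Appendix \ref{app}.

\subsection{Brauer-Severi schemes}
\label{ss.BS}
Let $\cA$ be a sheaf of algebras on a smooth $k$-scheme, locally free of rank $9$ and generically Azumaya. The left ideals with locally free quotient of rank $3$ form a closed subscheme $\BS(\cA)$ of a Grassmann bundle. Equivalently, $\BS(\cA)$ parametrizes $\cA$-modules $M$, locally free of rank $3$ over the base, with a generator $v$.

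If $\cA$ is Azumaya, then $\BS(\cA)$ is \'etale locally a product with $\PP^2$. Every smooth proper morphism with geometric fibers $\PP^2$ arises in this way \cite[I, \S 8]{GB}. In general, we let
\[ X(\cA)\subset\BS(\cA) \]
be the scheme-theoretic closure of the part over the Azumaya locus. It is projective over the base. Its formation commutes with smooth base change and with extension of $k$.

\begin{lemm}
\label{lem.AU}
There is an Azumaya algebra $\cA_U$ of degree $3$ on $U$ with $\pi^{-1}(U)\cong\BS(\cA_U)$.
\end{lemm}

\begin{proof}
Let $L$ be ample on $X$, restricting to $\cO(d)$ on the geometric generic fiber. A geometric fiber $Y$ over $U$ is a smooth connected surface with $K_Y^2=9$, on which $N:=3L+dK_Y$ satisfies $N\cdot L=N^2=0$. By the Hodge index theorem, $N$ is numerically trivial. So $Y$ is a del Pezzo surface of degree $9$, that is, $\PP^2$.
\end{proof}

\subsection{Root stacks}
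\label{ss.root}
For a pair $(T,D)$, let $p\colon\cR=\cR(T,D)\to T$ be the stack of cube roots of $D_1,\dots,D_r$ \cite{cadman}. Where $D_i$ has equation $f_i$, it is the quotient of
\[ \Spec \cO_T[\tau_1,\dots,\tau_r]/(\tau_i^3-f_i) \]
by $\mu_3^r$. It is smooth, $p$ is an isomorphism outside $D$, and $p_*$ is the exact functor of invariants. The divisor $\cD_i:=\{\tau_i=0\}$ satisfies $p^*D_i=3\cD_i$. A dominant morphism from an integral stack to $T$ lifts to $\cR$ if each $D_i$ pulls back to three times an effective Cartier divisor.

Let $\cB$ be an Azumaya algebra of degree $3$ on $\cR$, and $z\in T(\bar k)$. The stabilizer $G:=\mu_3^{I(z)}$ acts on the fiber of $\cB$ by a homomorphism
\[ \rho_z\colon G\to PGL_3(\bar k), \]
defined up to conjugacy. We write $g_i=g_i(z)$ for the image of $\zeta$ in the $i$th factor. Let $R$ be the strict henselization of $T_{\bar k}$ at $z$, and $R':=R[\tau_i: i\in I(z)]$. Then $\cB$ gives an $R'$-algebra $B$ with $G$-action.

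\begin{lemm}
\label{lem.linear}
There is a $G$-equivariant isomorphism $B\cong R'\otimes_{\bar k}M_3(\bar k)$, where $G$ acts on the second factor by $\rho_z$.
\end{lemm}

\begin{proof}
As $R'$ is strictly henselian, $B\cong\End(R'^3)$. Each $g\in G$ acts as conjugation by a $g$-semilinear automorphism of $R'^3$. Units of $R'$ are cubes, so its matrix can be taken of determinant $1$. These automorphisms form an extension of $G$ by $\mu_3$, a group of order invertible in $k$. By averaging, $R'^3\to\bar k^3$ has an equivariant $\bar k$-linear section. This induces an equivariant isomorphism $R'\otimes\bar k^3\to R'^3$.
\end{proof}

On $\bigcap_{i\in I}\cD_i$, any homomorphism $\mu_3\to\mu_3^I$ splits $\cB$ into weight subbundles, whose ranks are locally constant. This has two consequences.
\begin{itemize}
\item[(a)] A relation $\prod_{i\in I}g_i^{a_i}=1$ that holds at one point of $D_I$ holds on its whole connected component.
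\item[(b)] The number of distinct eigenvalues of a lift of $g_i$ is constant along $D_i$. Indeed, it is $1$, $2$, or $3$ according as the centralizer of $g_i$ in $M_3(\bar k)$ has dimension $9$, $5$, or $3$.
\end{itemize}
As in \cite{KT}, we call $g_i$ \emph{balanced} if it has three distinct eigenvalues.

Let $\cC_i\subset\cB|_{\cD_i}$ be the subalgebra fixed by the $i$th factor $\mu_3$. By Lemma \ref{lem.linear}, it is \'etale locally isomorphic to $M_3(\cO)$, $\cO\times M_2(\cO)$, or $\cO^3$. At the generic point it descends to an algebra $C_i$ over $k(D_i)$.

\subsection{Subgroups of $PGL_3$}

\begin{lemm}
\label{lem.group}
Let $G\subset PGL_3(\bar k)$ be isomorphic to $(\Z/3\Z)^m$. Then $m\le 2$. Suppose that $m=2$ and that $G$ is generated by two balanced elements. Then for any basis $\chi_1,\chi_2$ of the character group there are eigenvectors $e_1,e_2\in M_3(\bar k)$ for $G$ with these characters, such that
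\[ e_1^3=e_2^3=1,\qquad e_2e_1=\zeta^{\pm1}e_1e_2, \]
and the $e_1^ie_2^j$, $0\le i,j\le 2$, form a basis of $M_3(\bar k)$.
\end{lemm}

\begin{proof}
Lifts of elements of $G$ are diagonalizable and commute up to cube roots of unity. If they all commute, then $G$ lies in the $3$-torsion of a two-dimensional torus, so $m\le2$. The only balanced elements there are $\diag(1,\zeta,\zeta^2)^{\pm1}$, and these generate a cyclic group.

Otherwise, take lifts $a,b$ with $ba=\zeta ab$. The nine matrices $a^ib^j$ have distinct characters under conjugation by $a$ and $b$, so they form a basis of $M_3(\bar k)$. A lift of any element of $G$ is also an eigenvector, hence a multiple of some $a^ib^j$. Thus $m=2$, and for $e_1,e_2$ we take suitable multiples of two of the $a^ib^j$. They generate $M_3(\bar k)$, so they do not commute.
\end{proof}

\section{Azumaya algebras on root stacks}
\label{sec.global}

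An \emph{extension} $(T,D,\cB)$ consists of a pair $(T,D)$ and an Azumaya algebra $\cB$ on $\cR(T,D)$ with $\cB|_U=\cA_U$. In this section we construct an extension and then bring it into normal form.

We use the following classical facts on the Brauer group of a smooth variety \cite[\S\S 1.4, 3.5--3.7]{CTS}. It injects into the Brauer group of the function field. A $3$-torsion class lies in the image if and only if its residues at all points of codimension $1$ vanish (purity). Under an extension of discrete valuation rings, the residue is restricted and multiplied by the ramification index.

\begin{prop}
\label{prop.exists}
An extension exists.
\end{prop}

\begin{proof}
Let $\alpha\in\Br(K)[3]$ be the class of $\cA_U$. Its ramification divisor is disjoint from $U$. So (E) gives a pair $(T,D)$ with $\alpha$ unramified outside $D$. Put $\cR:=\cR(T,D)$.

\medskip
\emph{Step 1. The class $\alpha$ comes from $H^2(\cR,\G_m)$.}
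Since $p$ has ramification index $3$ along $D$, the class $\alpha$ is unramified on every \'etale chart of $\cR$. By purity, it is \'etale locally trivial on $\cR$. Let $\eta\colon\Spec K\to\cR$ be the generic point. As $R^1\eta_*\G_m=0$, the Leray spectral sequence shows that $\alpha$ lies in the subgroup $H^2(\cR,\eta_*\G_m)$ of $\Br(K)$. Consider the divisor sequence
\[ 0\to\G_m\to\eta_*\G_m\to\bigoplus_{\xi\in T^{(1)}}\iota_{\xi*}\Z\to0, \]
where $\iota_\xi\colon\cR_\xi\to\cR$ is the reduced fiber over $\xi$. As $R^1\iota_{\xi*}\Z=0$, the obstruction to lifting $\alpha$ is detected in the groups $H^2(\cR_\xi,\Z)$. We compare with the divisor sequence of $\Spec\cO_{T,\xi}$, which defines the residue in $H^2(k(\xi),\Z)$. The obstruction at $\xi$ is then the pullback of the residue of $\alpha$, multiplied by the ramification index of $p$. This is zero.

\medskip
\emph{Step 2. An ideal on $T$.}
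Let $\cG\to\cR$ be a $\G_m$-gerbe whose class extends $\alpha$. Over $U$ it is the gerbe of splittings of $\cA_U$. So it carries there a vector bundle $\cE_U$ of rank $3$ and weight $1$ with $\End(\cE_U)=\cA_U$. Extend $\cE_U$ to a coherent sheaf $\cE$ on $\cG$ \cite[15.5]{LMB}. The Fitting ideal $\mathrm{Fitt}_3(\cE)$ descends to an ideal $\cI\subset\cO_\cR$, trivial on $U$. Apply Proposition \ref{prop.mod3} to
\[ J:=p_*(\cI^3)\subset\cO_T. \]
On $\cR':=\cR(T',D')$ the pullback of each $D_i$ is divisible by $3$, so we obtain a morphism $\cR'\to\cR$.

We claim that $\cI\cO_{\cR'}$ is invertible. Locally, $\cI$ is generated by eigenfunctions $u_i$ for $\mu_3^r$, and $u_i^3\in J$. A local generator $h$ of $J\cO_{\cR'}$ divides every $u_i^3$, so $h^3$ divides $(u_iu_ju_l)^3$. By normality, $h$ divides $u_iu_ju_l$. Hence $\cI^3\cO_{\cR'}=(h)$, which proves the claim.

\medskip
\emph{Step 3. Flattening} (cf.\ \cite{lipman}).
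Let $\cE'$ be the pullback of $\cE$ to $\cG\times_\cR\cR'$, modulo torsion. In a local presentation of the pullback with $N$ generators, some nonzero minor of size $N-3$ divides all the others, by the claim. Cramer's rule shows that $\cE'$ is locally generated by three sections. So it is locally free of rank $3$. It has weight $1$, since this holds over $U$. Therefore $\End(\cE')$ descends to an Azumaya algebra on $\cR'$ extending $\cA_U$.
\end{proof}

\begin{prop}
\label{prop.normal}
There is an extension $(T,D,\cB)$ such that
\begin{itemize}
\item[(i)] $\rho_z$ is injective for every $z\in T(\bar k)$;
\item[(ii)] $C_i$ is a separable cubic field extension of $k(D_i)$ for every $i$.
\end{itemize}
\end{prop}

\begin{proof}
We start with any extension and use two operations.
\begin{itemize}
\item \emph{Deletion.} If $g_i=1$ along $D_i$, remove $D_i$ from $D$ and push $\cB$ forward to the smaller root stack. By Lemma \ref{lem.linear}, the result is Azumaya and the other $g_j$ are unchanged.
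\item \emph{Blow-up.} Blow up a connected component of $D_I$, $|I|\ge2$, and take the divisor formed by the strict transforms $D_i'$ and the exceptional divisor $E$. Pull back $\cB$ by the morphism of root stacks given by $\tau_i=\tau_i'\tau_E$ for $i\in I$. The $g_i$ are unchanged, and $g_E=\prod_{i\in I}g_i$. No point of $E$ lies on all the $D'_i$, $i\in I$.
\end{itemize}

\emph{Step 1. Achieving} (i).
Call $z$ \emph{bad} if $\rho_z$ is not injective. Let $m$ be the largest value of $|I(z)|$ at a bad point, and $W$ the set of bad points where it is attained. By \S\ref{ss.root}(a), $W$ is a disjoint union of connected components of $m$-fold intersections $D_I$. Pick $z_0\in W$. As the exponents in a relation can be taken in $\{0,\pm1\}$, there are disjoint $I_+,I_-\subset I(z_0)$, with $I_+\ne\emptyset$, such that
\[ \prod_{i\in I_+}g_i=\prod_{i\in I_-}g_i=:g. \]
This relation holds on the connected component $Z$ of $D_{I_+\cup I_-}$ through $z_0$. So $|I(z)|\le m$ on $Z$, and each component of $W$ is contained in $Z$ or disjoint from it.

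We will modify the extension over $Z$ only, so that every point over $z\in Z$ lies on fewer than $|I(z)|$ components of the new divisor. This replaces $W$ by $W\smallsetminus Z$. Induction on $m$ and on the number of components of $W$ then gives (i).

If $I_-=\emptyset$, blow up $Z$ and delete $E$, which is possible since $g_E=g=1$. (When $Z$ is a divisor, just delete it.) This has the required effect.

If $I_-\ne\emptyset$, blow up $Z$. Now $g_E=g^2$. A point over $z$ lies on at most $|I(z)|$ components. It lies on fewer unless it belongs to one of the two disjoint strata
\[ Z_\pm:=E\cap D'_{I_\pm}. \]
Along $Z_\pm$ we have $g_E\prod_{i\in I_\pm}g_i=g^3=1$. So we finish by applying the previous case to $Z_+$ and $Z_-$.

\medskip
\emph{Step 2. Achieving} (ii).
Suppose that (ii) fails for $D_i$ and that $g_i\ne1$. Then $C_i$ has a direct factor $k(D_i)$. The center of $\cC_i$ is finite \'etale over the normal stack $\cD_i$, so the corresponding idempotent extends to a section $\epsilon$ of $\cC_i$. At each point, $\epsilon$ is the projector onto a one-dimensional eigenspace of $g_i$.

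Write $\cB=\End(\cE)$ \'etale locally. Let $\cE'\subset\cE$ consist of the sections whose restriction to $\cD_i$ is killed by $\epsilon$ or, as a second option, by $1-\epsilon$. Then $\cE'$ is locally free. Since $\cE$ is unique up to twisting by a line bundle, the algebras $\End(\cE')$ glue to an Azumaya algebra that agrees with $\cB$ outside $\cD_i$.

In terms of Lemma \ref{lem.linear}, an eigenbasis $(b_1,b_2,b_3)$ for $g_i$ is replaced by $(\tau_ib_1,b_2,b_3)$ or by $(b_1,\tau_ib_2,\tau_ib_3)$. Relative to the other two, the first eigenvalue is thus multiplied by $\zeta$ or $\zeta^{-1}$, at our choice. We make it equal to the second, which lowers the number of distinct eigenvalues. After at most two such transformations, $g_i=1$.

In this way we can delete every component that violates (ii), without changing $C_j$ for the others. Condition (i) persists. This is clear at a point on at most one remaining component. A point on two remaining components lay on no deleted one, by Step 1 and Lemma \ref{lem.group}, so nothing has changed near it.
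\end{proof}

\section{Local analysis}
\label{sec.local}

In this section $k=\bar k$, and $\zeta$ is either primitive cube root of unity. For functions $s,t$ on a scheme, let $\Lambda(s,t)$ be the algebra with generators $x,y$ and relations
\[ x^3=s,\qquad y^3=t,\qquad yx=\zeta xy. \]
It is free with basis $x^iy^j$, $0\le i,j\le2$, and Azumaya exactly where $st\ne0$.

\begin{prop}
\label{prop.one}
The scheme $Y:=X(\Lambda(1,t))$ over $\A^1=\Spec k[t]$ is smooth over $k$. Its fiber over $0$ consists of three copies of $\F_1$, arranged as in Definition \ref{def.standard}. The module $M$ at a general point of a component has a unique simple quotient, and this defines a bijection between the components and the simple $\Lambda(1,0)$-modules.
\end{prop}

\begin{proof}
A module splits as $M=\bigoplus_{i\in\Z/3\Z}M_i$, where $x$ acts on $M_i$ by $\zeta^{-i}$. The action of $y$ is given by maps $y_i\colon M_{i-1}\to M_i$. Let $Y'\subset\BS(\Lambda(1,t))$ be the open and closed subscheme where all $M_i$ have rank $1$. It contains the locus $t\ne0$, where $y$ is invertible.

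After trivializing the $M_i$, the maps $y_i$ and the components $v_i$ of $v$ become scalars, with $t=y_0y_1y_2$. The only condition on them is that $v$ generate $M$:
\begin{equation}
\label{eqn.generate}
(v_i,\ y_iv_{i-1},\ y_iy_{i-1}v_{i-2})\ne0\qquad\text{for all } i.
\end{equation}
So the open subset \eqref{eqn.generate} of $\A^6$ is a $\G_m^3$-torsor over $Y'$. Hence $Y'$ is smooth and irreducible, and $Y'=Y$. The fiber over $0$ is the snc divisor with components $F_i:=\{y_i=0\}$.

On $F_0$, condition \eqref{eqn.generate} reads $v_0\ne0$, $(v_1,y_1)\ne0$, $(v_2,y_2)\ne0$. We normalize $v_0=1$. The remaining torus $\G_m^2$ acts by
\[ (v_1,y_1,v_2,y_2)\mapsto(\lambda_1v_1,\ \lambda_1y_1,\ \lambda_2v_2,\ \lambda_2\lambda_1^{-1}y_2). \]
This is the toric presentation of $\F_1$, in which $y_1=0$ is a fiber and $y_2=0$ is the $(-1)$-curve. The other components are obtained by shifting indices.

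Finally, $y$ generates the radical of $\Lambda(1,0)$, with quotient $k[x]/(x^3-1)$. At a general point of $F_i$ we have $M/yM=M_i$.
\end{proof}

\begin{prop}
\label{prop.two}
The scheme $Y:=X(\Lambda(s,t))$ over $\A^2=\Spec k[s,t]$ is covered by three open sets isomorphic to $\A^4$. Its reduced fiber $F$ over the origin is the cone over a twisted cubic.
\end{prop}

\begin{proof}
By construction, $Y$ is integral of dimension $4$. Let $Y_x$, $Y_y$, $Y_0$ be the open sets where $M$ has the respective bases
\[ (v,xv,x^2v),\qquad (v,yv,y^2v),\qquad (v,xv,yv). \]
They cover $Y$. Indeed, at a closed point outside $Y_0$ we have $yv\in\langle v,xv\rangle$ or $xv\in\langle v,yv\rangle$. In the first case $k[x]v$ is stable under $y$, hence equal to $M$, and the point lies in $Y_x$. In the second case it lies in $Y_y$.

\medskip
\emph{The charts $Y_x$ and $Y_y$.}
A module with basis $v,xv,x^2v$ is $\cO[x]/(x^3-s)$, with $y$ acting by $f(x)\mapsto f(\zeta x)u(x)$ for some $u=u_0+u_1x+u_2x^2$. Conversely, any $s$ and $u$ define a module, with
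\[ t=u(x)u(\zeta x)u(\zeta^2x)=u_0^3+su_1^3+s^2u_2^3-3su_0u_1u_2. \]
So this open part of $\BS(\Lambda(s,t))$ is $\A^4$, with coordinates $s,u_0,u_1,u_2$. As $st$ does not vanish identically on it, it is contained in $Y$ and equals $Y_x$. The intersection $F\cap Y_x$ is the plane $s=u_0=0$, and it meets $Y_0$ in the dense set $u_2\ne0$. The chart $Y_y$ is symmetric. In particular, $Y_0$ is nonempty and $F\cap Y_0$ is dense in $F$.

\medskip
\emph{The chart $Y_0$.}
Where $st\neq0$, the operator $x$ on $M$ is conjugate to $\zeta x$, and $y$ to $\zeta y$. So both have trace $0$ on all of $Y$. On $Y_0$ we can therefore write
\begin{equation}
\label{eqn.table}
\begin{aligned}
x^2v&=h_1v+b\,xv+a\,yv,\\
xyv&=h_2v-c\,xv-b\,yv,\\
y^2v&=h_3v+\zeta d\,xv+\zeta c\,yv,
\end{aligned}
\end{equation}
with regular functions $a,b,c,d,h_i$. Compare the coefficients of $yv$ and of $xv$ in $y(x^2v)=\zeta^2x(xyv)$, and the coefficients of $xv$ in $y(xyv)=\zeta x(y^2v)$:
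\begin{gather*}
h_1-\zeta(b^2-ac)=\zeta^2(b^2-ac),\qquad \zeta(ad-bc)=\zeta^2h_2,\\
\zeta(c^2-bd)=\zeta h_3-\zeta^2(c^2-bd).
\end{gather*}
That is,
\begin{equation}
\label{eqn.h}
h_1=ac-b^2,\qquad h_2=\zeta^2(ad-bc),\qquad h_3=\zeta^2(bd-c^2).
\end{equation}
Thus the matrices of $x$ and $y$ are polynomial in $a,b,c,d$. So are $s$, $t$, and the coordinates of all $x^iy^jv$, which are the affine coordinates on our chart of the Grassmann bundle. Hence $(a,b,c,d)\colon Y_0\to\A^4$ is a closed immersion. As $\dim Y_0=4$, it is an isomorphism.

\medskip
\emph{The fiber.}
If $s=t=0$, the ideal $(x,y)$ is nilpotent, so $xM+yM\ne M$. On $Y_0$ this forces $h_1=h_2=h_3=0$. Conversely, if the $h_i$ vanish, then $x$ and $y$ are not invertible, so $s=t=0$. By \eqref{eqn.h}, $F\cap Y_0$ is the affine cone over a twisted cubic.

On this cone, monomials of degree $\ge3$ kill $v$, since $(x,y)$ acts nilpotently and $\dim M=3$. The images in $M$ of $1,x,y,x^2,xy,y^2$ are the columns of
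\[
\begin{pmatrix}
1&0&0&0&0&0\\
0&1&0&b&-c&\zeta d\\
0&0&1&a&-b&\zeta c
\end{pmatrix}.
\]
The quadratic maximal minors are multiples of the $h_i$, and so vanish. The other maximal minors span $\langle 1,a,b,c,d\rangle$. So the Pl\"ucker embedding of $F\cap Y_0$ is $(1:a:b:c:d)$ followed by a linear embedding of $\PP^4$. Its closure $F$ is the projective cone.
\end{proof}

\section{Proof of the theorem}
\label{sec.proof}

Take an extension $(T,D,\cB)$ as in Proposition \ref{prop.normal}, and put
\[ \widetilde S:=T,\qquad \cA:=p_*\cB. \]
By (i) and Lemma \ref{lem.group}, at most two components of $D$ pass through any point, so $D^{\mathrm{sing}}$ is smooth. By (ii), every $g_i$ is balanced. Outside $D$, the algebra $\cA=\cB$ is Azumaya. At $z\in D(\bar k)$, Lemma \ref{lem.linear} gives
\[ \cA\otimes R\cong\big(R'\otimes M_3(\bar k)\big)^G. \]
There are two cases.
\begin{itemize}
\item $I(z)=\{1\}$. We may suppose that $g_1$ is represented by $x:=\diag(1,\zeta,\zeta^2)$. For one of the two cyclic permutation matrices $e$, the element $y:=\tau_1e$ is invariant. The $x^iy^j$ form an $R$-basis of the invariants, so $\cA\otimes R\cong\Lambda(1,f_1)$.
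\item $I(z)=\{1,2\}$. Take $e_1,e_2$ as in Lemma \ref{lem.group}, with characters inverse to those of $\tau_1,\tau_2$. Put $x:=\tau_1e_1$ and $y:=\tau_2e_2$. Again the $x^iy^j$ form an $R$-basis of the invariants, so $\cA\otimes R\cong\Lambda(f_1,f_2)$.
\end{itemize}
Here $\Lambda$ is formed with $\zeta$ or with $\zeta^{-1}$. In particular, $\cA$ is locally free of rank $9$, and we define
\[ \tilde\pi\colon\widetilde X:=X(\cA)\to\widetilde S. \]
Then $\widetilde X$ is a projective variety, and $\tilde\pi$ is smooth outside $D$. Over $U$ it is $\BS(\cA_U)\cong\pi^{-1}(U)$, which defines $\varrho_X$.

The isomorphisms above spread out to an \'etale neighborhood of $z$ in $T_{\bar k}$ on which $f_1$, respectively $(f_1,f_2)$, is a smooth morphism to $\A^1$, respectively $\A^2$. There $\widetilde X$ is the pullback of the scheme of Proposition \ref{prop.one}, respectively \ref{prop.two}. So $\widetilde X$ is smooth, and its geometric fibers over $D$ are as required.

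It remains to treat the fiber over the generic point of $D_i$. Let $\kappa:=k(D_i)$. By Proposition \ref{prop.one}, the components of the geometric fiber correspond to the three simple modules of $\cA\otimes\bar\kappa$. The correspondence is intrinsic, hence Galois-equivariant. As $p_*$ is exact, $\cA\otimes\kappa\to C_i$ is surjective, so these modules are given by the three embeddings of the cubic field $C_i$ into $\bar\kappa$. The Galois group permutes them transitively, and the fiber is irreducible. This proves Theorem \ref{thm.main}. \qed

\begin{rema}
For $n\le3$, neither (E) nor (F) has to be assumed. On a smooth projective variety of dimension at most $3$, every nonzero ideal becomes invertible after blow-ups with smooth centers over its zero locus \cite[\S 4]{CP}, and reduced divisors have embedded resolutions \cite{CJS}. These results give (E) and Proposition \ref{prop.mod3} directly.
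\end{rema}

\appendix
\section{Resolution modulo $3$}
\label{app}

Here we deduce Proposition \ref{prop.mod3} from (F). We resolve on the root stack and then remove the roots one at a time. The following lemma, familiar for automorphisms of order $3$ of surfaces, shows that smoothness can be preserved.

\begin{lemm}
\label{lem.twice}
Let $\mu_3$ act generically freely on a smooth quasi-projective $k$-scheme $Y$, and let $F\subset Y$ be a union of smooth invariant divisors that cross normally. Let $Y_1\to Y$ and $Y_2\to Y_1$ be the blow-ups of the fixed loci, and $F_2\subset Y_2$ the reduced preimage of $F\cup Y^{\mu_3}$. Then $Y_2/\mu_3$ is smooth, $F_2$ is again a union of smooth invariant divisors that cross normally, and their images in $Y_2/\mu_3$ are smooth and cross normally.
\end{lemm}

\begin{proof}
We may suppose $k=\bar k$. At a fixed point, choose local parameters that are eigenfunctions and include equations of the given divisors through the point. The fixed locus is cut out by the parameters of nonzero weight. So it is smooth and has normal crossings with $F$. The hypotheses therefore persist after blowing up, with the exceptional divisor added to the strict transform of $F$.

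A fixed point of $Y_1$ lies in the chart of some parameter $x$ of weight $w\ne0$ in $\Z/3\Z$. Local parameters there are
\begin{itemize}
\item $x$, and the old parameters of weight $0$;
\item $x'/x-\mathrm{const}$, of weight $0$, for each other parameter $x'$ of weight $w$;
\item $y/x$, of weight $-2w=w$, for each parameter $y$ of weight $-w$.
\end{itemize}
So only one nonzero weight occurs at a fixed point of $Y_1$. In the second blow-up the last type is then absent, and a fixed point of $Y_2$ has exactly one parameter $x$ of nonzero weight. Replacing $x$ by $x^3$ gives local parameters for $Y_2/\mu_3$, and the image of each of our divisors is defined by one of them. Away from the fixed points, the quotient map is \'etale.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.mod3}]
Put $\cR_j:=\cR(T,D_1\cup\dots\cup D_j)$, so that $\cR_0=T$. Blow up $J$ on $\cR_r$ and apply (F) to an \'etale atlas. By functoriality the centers descend, and we obtain a smooth integral stack $\cY_r$, projective over $\cR_r$. Let $\cF_r:=\emptyset$.

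By descending induction on $j$, we construct smooth integral stacks $\cY_j$ with snc divisors $\cF_j$ such that:
\begin{itemize}
\item $\cY_j\to\cR_j$ is projective and an isomorphism over $U$, and $\cF_j\cap U=\emptyset$;
\item $\cY_j\to T$ factors through the blow-up of $J$;
\item $\cY_j\smallsetminus\cF_j$ is isomorphic, over $T$, to an open substack of $\cY_r$.
\end{itemize}

Suppose that $\cY_j$ is given, with $j\ge1$. Let $V\to\cR_{j-1}$ be an affine \'etale chart on which $D_j$ has an equation $f$. Then
\[ \cY_j\times_{\cR_{j-1}}V=[Y/\mu_3], \]
where $Y$ is smooth over $k$ and projective over $\Spec\cO_V[\tau]/(\tau^3-f)$. The action is free where $f\ne0$, and the components of $\cF_j$ give smooth invariant divisors on $Y$. We apply Lemma \ref{lem.twice}.

In terms of the stack $[Y/\mu_3]$, the lemma blows up the reduced locus of nontrivial stabilizers twice and then takes the coarse space. These operations are independent of $f$ and commute with \'etale base change on $V$. So the schemes $Y_2/\mu_3$ and their divisors $F_2/\mu_3$ glue to $\cY_{j-1}\to\cR_{j-1}$ and $\cF_{j-1}$. The cube of a relatively ample line bundle on the double blow-up of $\cY_j$ descends to $\cY_{j-1}$, which is therefore projective over $\cR_{j-1}$. The morphism to the blow-up of $J$ on $T$ factors through the quotient. Nothing changes outside $F_2$, so the remaining conditions hold as well.

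Take $(T',D'):=(\cY_0,\cF_0)$. This is a pair, and $J\cO_{T'}$ is invertible. On $T'\smallsetminus D'$, the morphism to $T$ factors through $\cR_r$, where each $D_i$ pulls back to $3\cD_i$.
\end{proof}

\end{document}
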